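\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\stay}{\mathrm{stay}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\down}{\mathrm{down}}

\begin{document}
\title{How to Decide MSO Definability of Compositions of Nondeterministic
Tree Transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{MSO Definability of Nondeterministic Compositions}
\institute{}
\maketitle

\begin{abstract}
We prove that a composition of nondeterministic tree-walking tree transducers
is of linear size increase if and only if it is an MSO transduction with
parameters. As a consequence, the composition hierarchy collapses to its second
level on relations of linear size increase, and it is decidable whether a
composition is a function of linear size increase. This answers two questions
of Engelfriet, Inaba, and Maneth.
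\end{abstract}

\section{Introduction}\label{sec:intro}

Tree transducers serve as models of syntax-directed
translation~\cite{AU71}, of functional programs~\cite{EV85}, and of XML query
languages~\cite{MSV03}. In all of these areas, translations are commonly built
in stages, with each stage reading the output of the previous one.

A convenient building block for such translations is the tree-walking tree
transducer with tests in monadic second-order logic (MSO), which we simply call
a \emph{transducer}. Top-down, bottom-up, attributed, macro, and pebble tree
transducers, deterministic or not, can all be turned into compositions of
transducers~\cite{EV85,EM03b,EIM21}. A translation is of \emph{linear size
increase} if the size of every output is bounded by a constant times the size of
its input. Engelfriet and Maneth~\cite{EM03a} showed that a deterministic macro
tree transducer has this property exactly if it is MSO definable, and that the
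property is decidable. Engelfriet, Inaba, and Maneth~\cite{EIM21} extended both
statements to compositions of deterministic transducers. They also extended the
first one to nondeterministic compositions that are known to be functions.
Gallot, Lhote, and Nguy\^en~\cite{GLN25} later gave a short proof for
deterministic macro tree transducers, based on the growth of MSO queries.

For nondeterministic transducers, the conclusion of~\cite{EIM21} raises two
questions.
\begin{enumerate}
\item Is there a number $m$ such that every composition of linear size increase,
functional or not, can be realized by $m$ transducers?
\item Is it decidable whether a transducer realizes a function of linear size
increase?
\end{enumerate}
We answer both positively. The first holds with $m=2$, which is optimal, and the
second holds even for arbitrary compositions. Both answers come from one
theorem: a composition of linear size increase is effectively an MSO
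transduction with parameters. For two-way string transducers, which produce
their output along a single path, the relation between nondeterminism and MSO
parameters was studied in~\cite{EH01}.

The theorem has further applications. All nondeterministic choices of a
composition of linear size increase can be made in advance, by relabeling the
input, and no other intermediate result is needed. It is decidable whether an
arbitrary composition is contained in, or equal to, a given deterministic MSO
transduction. In particular, shape preservation, which was decided
in~\cite{GM25} for top-down, bottom-up, and compositions of total deterministic
macro tree transducers, is decidable for all nondeterministic compositions.

Our starting point is the method by which Maneth, Seidl, and Vu~\cite{MSV22}
decide functionality of compositions of top-down tree transducers. They replace
a composition by a single candidate that \emph{guesses} parts of a computation
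it does not carry out, and that verifies by look-ahead that each guess is valid.
The semantic property under test then forces the candidate to be exact. We use
the same method with linear size increase in place of functionality. Let $T$ be
the last transducer of a composition. As in~\cite{MSV22}, there are two
difficulties:
\begin{itemize}
\item many copies of $T$ may process the same node, each making its own choices,
and
\item large parts of the intermediate tree may contribute nothing to the output.
\end{itemize}

An MSO parameter stores a bounded number of choices per node, so it cannot
record what many copies do there. In a function it does not matter which valid
choice a copy makes, but in a relation we have to retain all of them. We show
that a configuration of $T$ either has boundedly many copies, or produces only
outputs of bounded size. Otherwise the composition grows quadratically. Copies
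of the first kind are recorded in parameters. A copy of the second kind is never
run: its output is guessed where it is called, and an MSO test verifies the
guess. This turns $T$ into an MSO transduction. The treatment of the second kind
resembles the removal of states with finitely many outputs in~\cite{EM03a}.

The second difficulty is met by pruning the intermediate tree, an idea taken
from~\cite{IM08,EIM21}. There it is shown that every output has \emph{some}
small intermediate tree. For relations this is not enough, and we need
\emph{all} intermediate trees to be small. That can be achieved once $T$ has
become an MSO transduction. The pruning is merged into the preceding transducer
by a product construction with validity tests. What remains is a shorter
composition of linear size increase, and we proceed by induction.

Three of the lemmas are proved in the Appendix.

\section{Tree-Walking Tree Transducers}\label{sec:prelim}

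We write $[k]$ for $\{1,\dots,k\}$ and $T_\Sigma$ for the set of finite trees
over a ranked alphabet $\Sigma$. A tree $t$ has node set $V(t)$, root
$\epsilon$, and size $|t|=|V(t)|$. Its height is the largest number of nodes on
a branch. Relations are composed from left to right, and
$\tau(s)=\{u\mid (s,u)\in\tau\}$. We do not distinguish a device from the
relation it realizes.

A relation $\tau$ between trees is of \emph{linear size increase} if there is a
constant $\kappa$ with $|u|\le\kappa|s|$ for all $(s,u)\in\tau$. We say that
$\tau$ \emph{grows quadratically} if there is a constant $\kappa\ge1$ such that
for every $n\ge1$ some $(s,u)\in\tau$ satisfies $|s|\le\kappa n$ and
$|u|\ge n^2/\kappa$. This is a lower bound only. It holds, for instance, if some
input has infinitely many outputs. The two properties exclude each other.

MSO formulas over $\Sigma$ use predicates for the labels and for the $i$-th
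child relations. An \emph{MSO transduction} from $T_\Sigma$ to $T_\Delta$
consists of a finite set $J$ of copy names, a domain formula, formulas
$\lambda_{j,\delta}(x)$ for $j\in J$ and $\delta\in\Delta$, and formulas
$\chi_{j,j',i}(x,y)$ for $j,j'\in J$ and child numbers $i$. All formulas may
contain free set variables $\bar Y$, the \emph{parameters}. Given an input and a
valuation of $\bar Y$, there is a node $(j,v)$ with label $\delta$ if
$\lambda_{j,\delta}(v)$ holds, and the node $(j',v')$ is the $i$-th child of the
node $(j,v)$ if $\chi_{j,j',i}(v,v')$ holds. This structure is an output if the
domain formula holds and the structure is a tree over $\Delta$. Without
parameters, the transduction is called \emph{deterministic}. An output has at
most $|J|$ nodes per input node, so MSO transductions are of linear size
increase. We use the following known results.

\begin{proposition}\label{prop:facts}
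The following hold effectively.
\begin{enumerate}
\item[(a)] For a formula $\psi(X_1,\dots,X_m)$, the trees annotated with
satisfying valuations form a regular tree language~\cite{TW68}.
\item[(b)] The set $\{(|t|,|X_1|,\dots,|X_m|)\mid t\models\psi(X_1,\dots,X_m)\}$
is semilinear, by \emph{(a)} and Parikh's theorem~\cite{Par66}.
\item[(c)] MSO transductions are closed under composition~\cite{CE12}.
\end{enumerate}
\end{proposition}

\begin{definition}
A \emph{tree-walking tree transducer} (a \emph{transducer}) is a tuple
$T=(Q,\Sigma,\Delta,R,q_0)$ with a finite set $Q$ of states, input and output
alphabets $\Sigma$ and $\Delta$, an initial state $q_0$, and a finite set $R$ of
\emph{move rules} and \emph{output rules}
\[
q,\psi\to\langle q',d\rangle
\qquad\text{and}\qquad
q,\psi\to\delta(q_1,\dots,q_k).
\]
Here $q,q',q_1,\dots,q_k\in Q$, the test $\psi(x)$ is an MSO formula over
$\Sigma$, the direction $d$ is one of $\stay,\up,\down_1,\down_2,\dots$, and
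$\delta\in\Delta$ has rank $k$.
\end{definition}

Fix an input $t$. A \emph{configuration} is a pair in $Q\times V(t)$, and
$(q_0,\epsilon)$ is the initial one. A rule together with a node $v$ that
satisfies its test is a \emph{production at $v$}. We write it as
\[
(q,v)\to(q',d(v))
\qquad\text{or}\qquad
(q,v)\to\delta((q_1,v),\dots,(q_k,v)),
\]
where in the first case the neighbor $d(v)$ must exist. The productions form a
regular tree grammar. A \emph{derivation} is a finite tree of productions in
which the children of a production expand the configurations on its right-hand
side. It \emph{generates} a tree over $\Delta$ in the usual way. The set $T(t)$
consists of the trees generated from the initial configuration. Different
occurrences of a configuration are expanded independently of each other.

\begin{example}\label{ex:T2}
Consider inputs $g(a^n(e),r)$, where $r$ is a tree over a binary symbol $f$ and
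constants $0$ and $1$. The transducer $T_2$ has the following rules, in which a
symbol used as a test checks the current label.
\[
\begin{array}{lll}
q_0,g\to\langle q,\down_1\rangle\qquad &
q_u,\neg g\to\langle q_u,\up\rangle\qquad &
q_d,f\to\langle q_d,\down_1\rangle\\
q,a\to h(q_u,q') &
q_u,g\to\langle q_d,\down_2\rangle\qquad &
q_d,f\to\langle q_d,\down_2\rangle\\
q',a\to\langle q,\down_1\rangle\qquad &
q,e\to e &
q_d,0\to 0,\quad q_d,1\to 1
\end{array}
\]
At each $a$, a new copy walks up to the root and then down to some leaf of $r$.
The outputs are the trees $h(l_1,h(l_2,\dots h(l_n,e)\dots))$ in which every
$l_i$ is the label of a leaf of $r$. \qed
\end{example}

A set of configurations or productions is a tuple of node sets, one for each
state or rule. Hence MSO can quantify over such sets, and can express
reachability and least fixed points on them. In particular, for a regular tree
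language $L$, the property ``$(q,x)$ generates a tree in $L$'' is MSO definable.
It is given by the least set of pairs of a configuration and a state of an
automaton for $L$ that is closed under productions and transitions.

A production or configuration is \emph{useful} if it occurs in a derivation from
the initial configuration. This is MSO definable as well. The graph $H_t$ has
the useful configurations as vertices. For each useful production $\eta$ with
left-hand side $c$ and configurations $c_1,\dots,c_k$ on its right-hand side, it
has edges $(\eta,1),\dots,(\eta,k)$, where $(\eta,j)$ leads from $c$ to $c_j$.
These are \emph{output edges} if $\eta$ stems from an output rule, and they are
\emph{at $v$} if $\eta$ is. Walks may be empty and may repeat edges. Two
observations will be used often.
\begin{enumerate}
\item[(W1)] Every walk in $H_t$ occurs along a branch of some derivation from
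the initial configuration. The configurations that leave the walk sideways, and
the one at its end, can be expanded by arbitrary derivations.
\item[(W2)] A set of edges lies on a single walk if and only if, among any two
distinct members, the target of one reaches the source of the other. Hence this
property is MSO definable. The same is true if the first or last vertex of the
walk is prescribed, or if only certain edges may be used.
\end{enumerate}

Finally, we need a simple kind of linear transducer. An \emph{expression} over
$x_1,\dots,x_k$ is a variable $x_i$ or a term $\gamma(x_{i_1},\dots,x_{i_m})$,
where $\gamma$ is an output symbol of rank $m$ and $i_1<\dots<i_m$. A
\emph{pruner} $P$ is a nondeterministic top-down tree automaton in which every
transition $p\to\delta(p_1,\dots,p_k)$ carries an expression $\zeta$ over
$x_1,\dots,x_k$. With this transition, $P$ translates $\delta(t_1,\dots,t_k)$
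from state $p$ into $\zeta[x_i\leftarrow u_i\mid i\in[k]]$, provided that it
translates $t_i$ from $p_i$ into $u_i$ for \emph{every} $i\in[k]$. Thus deleted
subtrees are inspected too. The set $\dom(p)$ of trees that have a translation
from $p$ is regular. By Proposition~\ref{prop:facts}(a), we may specify a pruner
by any MSO condition on the assignment of expressions to nodes.

\section{Compositions of Linear Size Increase}\label{sec:main}

In this section we construct, for a composition of linear size increase, an
equivalent MSO transduction. We begin with an example that shows the two
difficulties from Section~\ref{sec:intro}.

\begin{example}\label{ex:comp}
Let $T_1$ translate $a^n(e)$ into all trees $g(a^n(e),r)$ where $r$ has height
at most $n+1$, and let $T_2$ be as in Example~\ref{ex:T2}. Then $T_1\circ T_2$
translates $a^n(e)$ into all $2^n$ trees $h(l_1,\dots h(l_n,e)\dots)$ with
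$l_i\in\{0,1\}$. It is of linear size increase, although $T_1$ is not.

The root of $r$ is visited by $n$ copies in state $q_d$. If these were forced to
make the same choices, only two outputs would remain. Nor can we just restrict
$T_1$ to those trees $r$ whose leaves can all be visited in one derivation of
$T_2$. This would mean that $r$ has at most $n$ leaves, which is not a regular
condition.

The way out is that each copy produces only $0$ or $1$. We can guess $l_i$ at
the $i$-th symbol $a$, and check by an MSO test that $r$ has a leaf with this
label. Then no output is produced inside $r$. So $r$ can be deleted, once the
results of the tests have been recorded.

If $q_d$ also produced a symbol at every step down, the copies could not be
replaced by guesses. But then the composition would grow quadratically. \qed
\end{example}

The next definition describes the situation in which such guesses suffice. Let
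$\eta$ be a useful production with configurations $c_1,\dots,c_k$ on its
right-hand side. The edge $(\eta,j)$ is a \emph{fork towards} a configuration
$c$ if $c$ is reachable in $H_t$ from some $c_{j'}$ with $j'\neq j$. Every fork
is an output edge.

\begin{definition}\label{def:tame}
Let $B\ge1$. A transducer is \emph{$B$-tame} on an input $t$ if
\begin{enumerate}
\item[(i)] no output edge of $H_t$ lies on a cycle, and
\item[(ii)] for each useful configuration $c$, every walk contains fewer than
$B$ forks towards $c$, or every walk starting in $c$ contains fewer than $B$
output edges.
\end{enumerate}
\end{definition}

For instance, $T_2$ is $2$-tame on the inputs of Example~\ref{ex:T2}.
Configurations with state $q_u$ or $q_d$ satisfy the second alternative of~(ii),
and all others satisfy the first.

To delete parts of an intermediate tree, we merge a pruner into the transducer
that produces this tree. The product construction alone is not correct, because
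a deleted configuration may be unable to produce a suitable tree. As
in~\cite{MSV22}, the remedy is to test the validity of the guess made for it.
The product construction goes back to~\cite{Bak79}, and closure results of this
kind for tree-walking transducers are given in~\cite{EIM21}.

\begin{lemma}\label{lem:product}
For a transducer $T$ and a pruner $P$, a transducer that realizes $T\circ P$ can
be constructed.
\end{lemma}

The proof is in Appendix~\ref{app:product}.

\subsection{Construction of the MSO Transduction $M$}\label{sec:construction}

Let $T=(Q,\Sigma,\Delta,R,q_0)$ be a transducer and let $B\ge1$. Let $\rho\ge2$
be an upper bound on the ranks in $\Delta$, let $C=\rho^B$, and let $F$ be the
finite set of trees over $\Delta$ of height at most $B$.

A \emph{skeleton} on an input $t$ is a derivation from the initial configuration
with two modifications.
\begin{enumerate}
\item An occurrence of a configuration $c$ on a right-hand side may be left
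unexpanded. It is then labeled with a tree from $F$ that $c$ generates. We call
this tree a \emph{guess}.
\item Every configuration is expanded at most $C$ times.
\end{enumerate}
The \emph{value} of a skeleton is the tree it generates when the guesses are
inserted. There is no bound on the number of guesses for one configuration, and
they need not agree.

We define an MSO transduction $M$ whose outputs are the values of the skeletons.
Call a triple $(q,v,j)\in Q\times V(t)\times[C]$ a \emph{slot}. It stands for
the $j$-th expansion of $(q,v)$. For each slot, the parameters of $M$ specify
whether it is used. For a used slot $(q,v,j)$ they specify a rule for $q$ and,
for each configuration on the right-hand side, either a number in $[C]$ or a
tree in $F$. A number refers to a slot of that configuration. All of this is a
bounded amount of information per node $v$, because a guess is stored at the
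slot that makes the call. The domain formula checks that
\begin{itemize}
\item the rule of each used slot $(q,v,j)$ yields a production at $v$,
\item the slot $(q_0,\epsilon,1)$ is used, all references lead to used slots,
and the used slots with their references form a tree with root
$(q_0,\epsilon,1)$, and
\item each guess is generated by the configuration it is made for.
\end{itemize}
The last condition is MSO definable since $F$ is finite.

The output nodes are the used slots that carry an output rule, together with the
nodes of the guesses. Boundedly many of them belong to each input node. A child
of an output node is found inside a guess, or by following references through
slots with move rules. These relations are MSO definable, which completes the
construction.

\subsection{Correctness of the MSO Transduction $M$}

We first show that $M$ is exact on tame inputs. Afterwards we show that tameness
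holds on all intermediate trees of a composition, unless the composition grows
quadratically.

\begin{lemma}\label{lem:exact}
For every input $t$ we have $M(t)\subseteq T(t)$. If $T$ is $B$-tame on $t$,
then $M(t)=T(t)$.
\end{lemma}

\begin{proof}
Every guess in a skeleton is valid, so it can be replaced by a derivation. This
proves the inclusion.

Let $T$ be $B$-tame on $t$, let $u\in T(t)$, and choose a derivation of $u$ of
least size. No configuration is expanded twice on one branch. Indeed, the part
between two such expansions is a cycle of $H_t$. By~(i) it consists of moves, so
it could be removed.

Call a useful configuration \emph{small} if every walk starting in it has fewer
than $B$ output edges, and \emph{large} otherwise. A small configuration
generates only trees in $F$. Replace each topmost subderivation that is not the
whole derivation and that starts in a small configuration by the tree it
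generates. Apart from the initial configuration, which is expanded once, only
large configurations are still expanded.

Let $c$ be large. Its expansions in the derivation are pairwise incomparable, so
they are the leaves of the tree formed by them and their ancestors. Consider a
path from the root of this tree to a leaf. Whenever it leaves a node that has at
least two children in this tree, it uses a fork towards $c$. By~(ii) this
happens fewer than $B$ times. Hence there are at most $\rho^B=C$ leaves, and we
have obtained a skeleton with value $u$. \qed
\end{proof}

Tameness fails if two quantities are large at the same time. Both are measured
in an intermediate tree, whereas size increase refers to the original input. The
following lemma bridges this gap. A composition of zero transducers is the
identity.

\begin{lemma}\label{lem:growth}
Let $\sigma$ be a composition of $k\ge0$ transducers, let $\psi(X_1,X_2)$ be a
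formula over its output alphabet, and let $I\subseteq\{1,2\}$. Call
$(s,t,X_1,X_2)$ a \emph{witness} if $t\in\sigma(s)$ and
$t\models\psi(X_1,X_2)$, and call it \emph{$n$-large} if $|X_i|\ge n$ for all
$i\in I$. There is an algorithm that either
\begin{enumerate}
\item[(a)] computes a number $B\ge1$ such that no witness is $B$-large, or
\item[(b)] establishes that there is a constant $\kappa$ such that for every
$n\ge1$ there is an $n$-large witness with $|s|\le\kappa n$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:growth}. For $I=\emptyset$, the lemma decides
whether there is a witness at all. Deciding whether several quantities are
simultaneously unbounded is known as the diagonal problem~\cite{CPSW16}. What
matters here is the linear bound on $|s|$ in~(b).

\begin{lemma}\label{lem:tame}
Let $\sigma$ be a composition of $k\ge0$ transducers and let $T$ be a
transducer. One can either compute a number $B$ such that $T$ is $B$-tame on
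every tree in the range of $\sigma$, or establish that $\sigma\circ T$ grows
quadratically.
\end{lemma}

\begin{proof}
First apply Lemma~\ref{lem:growth} with $I=\emptyset$ to the sentence ``some
output edge of $H_t$ lies on a cycle''. If there is a witness, then by~(W1) the
cycle can be repeated arbitrarily often. So some input of $\sigma\circ T$ has
infinitely many outputs, and $\sigma\circ T$ grows quadratically. Assume from
now on that condition~(i) holds on the range of $\sigma$.

Let $\psi(X_1,X_2)$ state that there is a useful configuration $c$ such that
\begin{itemize}
\item some walk contains, for every $v\in X_1$, a fork towards $c$ at $v$, and
\item some walk starting in $c$ contains, for every $v\in X_2$, an output edge
at $v$.
\end{itemize}
This is an MSO formula by~(W2). Apply Lemma~\ref{lem:growth} with $I=\{1,2\}$.

Suppose that case~(b) occurs, and take an $n$-large witness with
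$|s|\le\kappa n$. By~(W1) and the second walk, $c$ generates a tree $u_c$ of
size at least $n$. Embed the first walk into a derivation. At each of its at
least $n$ forks towards $c$, expand a configuration that leaves the walk so that
it reaches $c$, and let this occurrence of $c$ generate $u_c$. The resulting
tree in $T(t)$ has $n$ disjoint subtrees $u_c$, and thus size at least $n^2$.
Hence $\sigma\circ T$ grows quadratically.

Suppose that case~(a) occurs, with bound $B_0$. Let $R$ be the rule set of $T$,
let $\rho\ge2$ bound the ranks of its output symbols, and put $B=\rho|R|B_0$.
At most $\rho|R|$ edges are at any one node, and by~(i) no walk repeats an
output edge. So if~(ii) failed for some $c$, the $B$ forks would be at $B_0$ or
more distinct nodes, and so would the $B$ output edges. This would give a
$B_0$-large witness, which is impossible. \qed
\end{proof}

\subsection{MSO Definability of Arbitrary Compositions}

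By Lemmas~\ref{lem:exact} and~\ref{lem:tame}, the last transducer of a
composition of linear size increase can be replaced by an MSO transduction. The
preceding transducers may still produce huge trees, as $T_1$ does in
Example~\ref{ex:comp}. But for an MSO transduction, the nodes that contribute to
the output form an MSO definable set, and the rest can be pruned away.

\begin{lemma}\label{lem:contract}
For an MSO transduction $M$ one can construct a pruner $P$ and a deterministic
MSO transduction $D$ with $M=P\circ D$, such that for every tree $r$ in the
range of $P$ the tree $D(r)$ is defined and $|r|\le2|D(r)|$.
\end{lemma}

The proof is in Appendix~\ref{app:contract}. We can now prove the main result.

\begin{theorem}\label{thm:main}
Given a composition $\tau$ of transducers, one can either construct an
equivalent MSO transduction or establish that $\tau$ grows quadratically. In
particular, $\tau$ is of linear size increase if and only if it is an MSO
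transduction, and this is decidable.
\end{theorem}

\begin{proof}
We use induction on the number $k\ge1$ of transducers. Write
$\tau=\sigma\circ T$, where $\sigma$ consists of the first $k-1$ of them, and
apply Lemma~\ref{lem:tame}. If it reports quadratic growth, we are done.
Otherwise it returns a number $B$. Construct $M$ from $T$ and $B$ as in
Section~\ref{sec:construction}. By Lemma~\ref{lem:exact},
$\tau=\sigma\circ M$. For $k=1$ this finishes the proof.

Let $k\ge2$ and write $M=P\circ D$ according to Lemma~\ref{lem:contract}. By
Lemma~\ref{lem:product}, the pruner can be merged into the last transducer of
$\sigma$. Hence $\tau'=\sigma\circ P$ is a composition of $k-1$ transducers, and
$\tau=\tau'\circ D$. Apply the induction hypothesis to $\tau'$.

If $\tau'$ is an MSO transduction, then so is $\tau$, by
Proposition~\ref{prop:facts}(c). Otherwise $\tau'$ grows quadratically. For
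every $(s,r)\in\tau'$ we have $(s,D(r))\in\tau$ and $|D(r)|\ge|r|/2$. Therefore
$\tau$ grows quadratically as well.

The second statement follows because MSO transductions are of linear size
increase, which excludes quadratic growth. \qed
\end{proof}

This answers the first question from Section~\ref{sec:intro}. That a single
transducer does not suffice was already observed in~\cite{EIM21}. We include a
short argument.

\begin{corollary}\label{cor:collapse}
Every composition of linear size increase is effectively the composition of a
nondeterministic relabeling and one deterministic transducer, and hence of two
transducers. In general it cannot be realized by one transducer.
\end{corollary}

\begin{proof}
Take the MSO transduction from Theorem~\ref{thm:main}. A relabeling annotates
the input with a valuation of the parameters. On annotated trees the
transduction is deterministic, and every deterministic MSO transduction is
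effectively realized by a deterministic transducer~\cite{BE00,EIM21}.

Consider the MSO transduction that translates $a^n(e)$ into all trees $f(w,w)$,
where $w$ consists of $n$ unary symbols from $\{a,b\}$ followed by $e$. As we
have just seen, it is realized by two transducers. Suppose that one transducer
with rule set $R$ realizes it. On input $a^n(e)$ there are at most $|R|(n+1)$
productions but $2^n$ outputs. For large $n$, the roots of two distinct outputs
$f(w,w)$ and $f(w',w')$ are thus created by the same production. Then $f(w,w')$
is an output too, a contradiction. \qed
\end{proof}

\subsection{Functionality and Equivalence}

A relation is \emph{$\ell$-valued} if every input has at most $\ell$ outputs.
The case $\ell=1$ of the next theorem answers the second question from
Section~\ref{sec:intro}. Its proof combines Theorem~\ref{thm:main} with the
counting argument that Engelfriet and Maneth~\cite{EM06} use for the equivalence
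of deterministic MSO transductions.

\begin{theorem}\label{thm:functional}
Given a composition $\tau$ of transducers and $\ell\ge1$, it is decidable
whether $\tau$ is an $\ell$-valued relation of linear size increase. In
particular, it is decidable whether $\tau$ is a function of linear size
increase.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} it suffices to decide whether an MSO transduction is
$\ell$-valued. The pre-order sequence of labels determines a ranked tree, and it
is never a proper prefix of the sequence of another tree. So two trees differ if
and only if they have different labels at some common pre-order position.

Consider the formula that describes $\ell+1$ valuations of the parameters, each
yielding an output, and the following data for every two of them. In each of the
two outputs a node is selected, and the two selected nodes have different
labels. For each selected node and each copy name $j$, a free set variable holds
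the input nodes $v$ such that $(j,v)$ is an output node that precedes the
selected one in pre-order. This is expressible in MSO. The two selected nodes
have the same position if and only if the sums of the sizes of their sets agree.

Thus some input has $\ell+1$ distinct outputs if and only if the semilinear set
given by Proposition~\ref{prop:facts}(b) contains a solution of a system of
linear equations. This is decidable. \qed
\end{proof}

The last corollary makes no assumption on the growth of the composition. A
relation is \emph{shape preserving} if each output has the same set of nodes as
its input.

\begin{corollary}\label{cor:equiv}
Let $\tau$ be a composition of transducers and $D$ a deterministic MSO
transduction. It is decidable whether $\tau\subseteq D$, whether $\tau=D$, and
whether $\tau$ is shape preserving.
\end{corollary}

\begin{proof}
If $\tau$ grows quadratically, all three answers are negative. Otherwise $\tau$
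is an MSO transduction. Then $\tau\subseteq D$ holds if and only if
$\dom(\tau)\subseteq\dom(D)$ and the MSO transduction $\tau\cup D$ is a
function. For equality we require in addition that the domains coincide. The
domains are effectively regular, and functionality is decided as in
Theorem~\ref{thm:functional}. Finally, let $D_0$ replace every label by its
rank. Then $\tau$ is shape preserving if and only if
$\tau\circ D_0\subseteq D_0$. \qed
\end{proof}

By the decompositions cited in Section~\ref{sec:intro}, both theorems and both
corollaries apply to arbitrary compositions of nondeterministic top-down,
bottom-up, macro, and pebble tree transducers.

\section{Conclusion}

We have shown that the compositions of nondeterministic transducers of linear
size increase are exactly the MSO transductions with parameters, and that every
other composition grows at least quadratically. Results on MSO transductions
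therefore carry over to such compositions. For example, if inputs and outputs
are strings, then their finite-valuedness is decidable by~\cite{FJLMPW25}. The
collapse is particular to linear size increase: for quadratic size increase it
already fails for deterministic compositions~\cite{KNP23}.

Our algorithm repeatedly converts MSO formulas into automata, and we do not
obtain an elementary bound on its running time. It remains to determine the
complexity for a fixed number of transducers whose tests are given by automata.
We also do not know whether Theorem~\ref{thm:main} extends to nondeterministic
higher-order transducers that are not compositions of tree-walking ones.

\newpage
\appendix

\section{Correctness of the Product Construction}\label{app:product}

We prove Lemma~\ref{lem:product}. The new transducer $N$ has states $(q,p)$,
where $q$ is a state of $T$ and $p$ is a state of $P$. Its initial state is the
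pair of the initial states.

For each move rule $q,\psi\to\langle q',d\rangle$ of $T$ and each $p$, it has
the rule $(q,p),\psi\to\langle(q',p),d\rangle$. Now consider an output rule
$q,\psi\to\delta(q_1,\dots,q_k)$ of $T$ and a transition
$p\to\delta(p_1,\dots,p_k)$ of $P$ with expression $\zeta$. Let $\psi'(x)$ be
the conjunction of $\psi(x)$ and the validity tests
\[
\text{``in $T$, the configuration $(q_j,x)$ generates a tree in $\dom(p_j)$''}
\]
for all $j\in[k]$ such that $x_j$ does not occur in $\zeta$. Then $N$ has the
rule
\[
\begin{array}{ll}
(q,p),\psi'\to\langle(q_i,p_i),\stay\rangle
  & \quad\text{if }\zeta=x_i,\\[2pt]
(q,p),\psi'\to\gamma((q_{i_1},p_{i_1}),\dots,(q_{i_m},p_{i_m}))
  & \quad\text{if }\zeta=\gamma(x_{i_1},\dots,x_{i_m}).
\end{array}
\]

We claim that, on every input, $((q,p),v)$ generates $u$ in $N$ if and only if
$(q,v)$ generates in $T$ some tree $t$ that $P$ translates from $p$ into $u$.
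For the initial configuration this is the lemma.

From left to right we use induction on the derivation in $N$. If it starts with
a rule obtained from a move rule of $T$, the claim is immediate from the
induction hypothesis. Otherwise it starts with one of the two displayed rules.
If $x_j$ occurs in $\zeta$, the induction hypothesis provides a tree $t_j$ that
is generated by $(q_j,v)$ and is translated from $p_j$ into the corresponding
subtree of $u$. There is only one such requirement on $t_j$, since $x_j$ occurs
once. If $x_j$ does not occur in $\zeta$, the validity test provides a tree
$t_j\in\dom(p_j)$ generated by $(q_j,v)$. Then $t=\delta(t_1,\dots,t_k)$ is as
required.

From right to left we use induction on the derivation of $t$ in $T$. A move is
simulated directly. If the derivation starts with an output production, then
$t=\delta(t_1,\dots,t_k)$, and we take the rule of $N$ obtained from this
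production and from the first transition of $P$. The deleted trees $t_j$ show
that the validity tests hold, and the induction hypothesis applies to the
remaining ones. \qed

\section{Growth of Two Sets at the Same Time}\label{app:growth}

We prove Lemma~\ref{lem:growth} by induction on $k$, for all $\psi$ and $I$
together.

\subsection{The Identity}

Let $k=0$. By Proposition~\ref{prop:facts}(b), the vectors
$(|s|,|X_1|,|X_2|)$ of the witnesses form a computable finite union of linear
sets $b+\mathbb{N}p_1+\dots+\mathbb{N}p_l$. Number the coordinates $0,1,2$.
Suppose that for one of these sets the vector $p=p_1+\dots+p_l$ is positive in
every coordinate from $I$. Then the vectors $b+np$ establish~(b). Otherwise,
each of the linear sets is constant in some coordinate from $I$. Then~(a) holds
for any $B\ge1$ that exceeds all entries of the base vectors~$b$.

\subsection{Reduction to Two Branches}

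Let $k\ge1$ and $\sigma=\sigma'\circ T$, and let $\rho\ge2$ bound the ranks of
the output symbols of $T$. We first reduce the outputs of $T$ to trees with at
most two leaves. This step follows the reduction to narrow trees
in~\cite{CPSW16}.

Define a pruner $P$ as follows. On a tree $t$, it chooses sets $X_1,X_2$ with
$t\models\psi(X_1,X_2)$, and two leaves $v_1,v_2$, which may be equal. It keeps
exactly the nodes on the paths from the root to $v_1$ and $v_2$. A kept node $v$
receives the \emph{color} $i\in\{1,2\}$ if $X_i$ contains $v$, or contains a
node of a deleted subtree rooted at a child of $v$. The new label of $v$
consists of its set of colors and its number of kept children. For an output $w$
of $P$, let $\#_i(w)$ be the number of its nodes of color~$i$.

Distinct kept nodes owe their colors to disjoint parts of $t$. Hence, for every
choice made by $P$,
\begin{equation}\label{eq:lower}
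\#_i(w)\le|X_i|\qquad(i=1,2).
\end{equation}
Conversely, for all $t$, $X_1$, $X_2$ with $t\models\psi(X_1,X_2)$, the leaves
can be chosen so that
\begin{equation}\label{eq:upper}
|X_i|<(\rho+1)^{\#_i(w)+1}\qquad(i=1,2).
\end{equation}
To find $v_i$, start at the root and always descend to a child whose subtree
contains the most elements of $X_i$. Let $n_1\ge\dots\ge n_h$ be the numbers of
elements of $X_i$ in the subtrees along this path, and let $n_{h+1}=0$. We have
$n_j\le1+\rho\,n_{j+1}$, and thus $n_j+1\le(\rho+1)(n_{j+1}+1)$. So
$|X_i|+1\le(\rho+1)^g$, where $g$ is the number of indices $j$ with
$n_j>n_{j+1}$. For each such $j$, the $j$-th node of the path has color $i$,
unless it is the node at which the two paths separate. Therefore
$g\le\#_i(w)+1$, which proves~\eqref{eq:upper}.

\subsection{The Induction Step}

By Lemma~\ref{lem:product} there is a transducer $N$ that realizes $T\circ P$.
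Let $R$ be its rule set, and let $r$ be an input of $N$. Below, all derivations
are those of $N$ on $r$ from the initial configuration. Since every output has
at most two leaves, every derivation has at most two branches.

The property ``all productions of the set $U$ occur in one derivation'' is MSO
definable for $N$. To see this, call a walk \emph{plain} if each of its
productions has exactly one configuration on the right-hand side. A derivation
with one branch is a plain walk followed by a production of rank~$0$. A
derivation with two branches is a plain walk, a production of rank~$2$, and two
further plain walks that are each followed by a production of rank~$0$.
Conversely, any such arrangement with matching end points is a derivation. The
formula quantifies over the at most three productions of rank $0$ or $2$,
distributes the rest of $U$ over the walks, and uses~(W2).

A production \emph{has color $i$} if it outputs a symbol of color $i$. It is
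\emph{cyclic} if one of its edges lies on a cycle of $H_r$. For $J\subseteq I$,
let $\psi_J(Y_1,Y_2)$ state that there is a set $U$ of productions, all
occurring in one derivation, such that
\begin{itemize}
\item for $i\in J$ and every $v\in Y_i$, the set $U$ contains a production of
color $i$ at $v$, and
\item for $i\in I\setminus J$, the set $U$ contains a cyclic production of
color $i$.
\end{itemize}
For each $J\subseteq I$, apply the induction hypothesis to $\sigma'$, $\psi_J$,
and $J$.

Suppose first that case~(b) occurs for some $J$, with constant $\kappa$. Given
$n$, take a witness $(s,r,Y_1,Y_2)$ for $\psi_J$ with $|s|\le\kappa n$ and
$|Y_i|\ge n$ for $i\in J$. Take a set $U$ and a derivation as in $\psi_J$. For
each $i\in I\setminus J$, insert $n$ rounds of a cycle through a production of
color $i$ in $U$. No production of the derivation is lost in this way. We obtain
$w\in N(r)$ with $\#_i(w)\ge n$ for all $i\in I$. The tree $w$ is produced by
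$P$ from some $t\in T(r)$, using sets $X_1,X_2$ that satisfy $\psi$.
By~\eqref{eq:lower}, $(s,t,X_1,X_2)$ is an $n$-large witness. Hence~(b) holds
for $\sigma$, $\psi$, and $I$.

Suppose now that case~(a) occurs for every $J$, and let $B'$ be the largest of
the computed bounds. We show that~(a) holds with
\[
B=(\rho+1)^{2|R|B'+1}.
\]
Let $(s,t,X_1,X_2)$ be a witness, and choose $r\in\sigma'(s)$ with $t\in T(r)$.
Choose $w\in N(r)$ according to~\eqref{eq:upper}, fix a derivation of $w$, and
let $U$ be the set of all its productions. Let $J$ consist of those $i\in I$ for
which $U$ contains no cyclic production of color $i$. Let $Y_i$ be the set of
nodes at which $U$ has a production of color $i$. Then $(s,r,Y_1,Y_2)$ is a
witness for $\psi_J$. It is not $B'$-large, so there is an $i\in J$ with
$|Y_i|<B'$.

A production that is not cyclic occurs at most once on each branch, and hence at
most twice in the derivation. At most $|R|$ productions are at any one node.
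Thus $\#_i(w)\le2|R||Y_i|\le2|R|B'$, and~\eqref{eq:upper} gives $|X_i|<B$. So
the witness $(s,t,X_1,X_2)$ is not $B$-large. \qed

\section{Pruning the Input of an MSO Transduction}\label{app:contract}

We prove Lemma~\ref{lem:contract}. By Proposition~\ref{prop:facts}(a) there is a
complete deterministic bottom-up automaton $A$ with the following property. It
reads an input of $M$ that is annotated with a valuation of the parameters and
with two marks $x$ and $y$, and its state at the root determines the truth
values of all formulas $\lambda_{j,\delta}(x)$ and $\chi_{j,j',i}(x,y)$.

Fix an input $t$ and a valuation for which $M$ has an output $u$. Let $Z$ be the
set of nodes $v$ of $t$ such that some $(j,v)$ is a node of $u$, and let $Z^+$
be the closure of $Z$ under least common ancestors. Then $Z\neq\emptyset$ and
\[
|Z^+|\le2|Z|\le2|u|.
\]
The set $Z^+$ has a unique topmost node $z_0$. For $z\in Z^+$, let
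$i_1<\dots<i_m$ be the numbers of those children of $z$ whose subtrees meet $Z$.
The subtree at child $i_l$ contains a unique topmost node $z_l$ of $Z^+$.

Suppose that the marks $x$ and $y$ are placed on nodes of $Z^+$. All proper
descendants of $z$ outside the subtrees at $z_1,\dots,z_m$ are then unmarked.
Hence the state of $A$ at $z$ is a function $\theta_z$ of the marks on $z$ and
of the states at $z_1,\dots,z_m$. In the same way, the state at the root of $t$
is a function $\theta$ of the state at $z_0$. We regard the pair
$(\theta_z,\theta)$ as a symbol of rank $m$. There are finitely many such
symbols, since $m$ is at most the rank of the label of $z$. For each of them,
the property of being the symbol of $z$ is MSO definable from the valuation, by
quantifying over partial runs of $A$.

The pruner $P$ chooses a valuation for which $M$ has an output, and assigns the
following expressions to the nodes of $t$.
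\begin{itemize}
\item A node $z\in Z^+$ receives $(\theta_z,\theta)(x_{i_1},\dots,x_{i_m})$.
\item A node outside $Z^+$ whose subtree meets $Z$ has exactly one child whose
subtree meets $Z$. If this is the $i$-th child, the node receives $x_i$.
\item Every other node lies in a deleted subtree and receives a dummy constant.
\end{itemize}
This is an MSO condition, so it defines a pruner. The nodes of the resulting
tree $r$ correspond bijectively to the elements of $Z^+$. In particular,
$|r|\le2|u|$.

Given marks $x$ and $y$ on nodes of $r$, we can evaluate the functions
$\theta_z$ bottom-up and then apply $\theta$. This yields the state that $A$
reaches at the root of $t$ with the corresponding marks. The evaluation is a run
of a finite automaton on $r$, and it does not refer to any parameters. Hence
there are parameter-free formulas $\lambda'_{j,\delta}(x)$ and
$\chi'_{j,j',i}(x,y)$ that hold in $r$ exactly if $\lambda_{j,\delta}(x)$ and
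$\chi_{j,j',i}(x,y)$ hold at the corresponding nodes of $t$. They do not depend
on $t$ or on the valuation.

Let $D$ be the deterministic MSO transduction with these formulas and a true
domain formula. All nodes of $u$ are copies of nodes in $Z^+$, so $D(r)=u$.
Every tree in the range of $P$ arises from some input and valuation in this way,
and so does every output of $M$. Therefore $M=P\circ D$, and $|r|\le2|D(r)|$ for
every $r$ in the range of $P$. \qed

\end{document}
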